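\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Hs}{\dot H^{s}}
\newcommand{\lB}{\lesssim_B}
\newcommand{\gB}{\gtrsim_B}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hyperbolic NLS in the plane]{Critical norm scattering criterion for the hyperbolic Schr\"odinger equation in the plane}
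\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic nonlinear Schr\"odinger equation $i\partial_tu+\partial_x\partial_yu=|u|^pu$ on $\R^2$, for $4\leq p\leq 6$. We prove that every solution which stays bounded in the critical Sobolev space is global and scatters, with an explicit spacetime bound. For regular integrable data, we also give a logarithmic lower bound (doubly logarithmic if $p=6$) on the growth of the critical norm of any solution that does not scatter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We are interested in the hyperbolic, or non-elliptic, nonlinear Schr\"odinger equation
\begin{equation}\label{HNLS}
i\partial_tu+\partial_x\partial_yu=|u|^pu,\qquad (x,y)\in\R^2,
\end{equation}
with a mass-supercritical power $p$. In the variables $x_1=x+y$, $x_2=x-y$, the operator $\partial_x\partial_y$ becomes $\partial_{x_1}^2-\partial_{x_2}^2$. The map $u\mapsto \overline u(t,x,-y)$ changes the sign of the nonlinearity, so \eqref{HNLS} covers both signs. The equation is defocusing in one of the directions $x_1$, $x_2$ and focusing in the other.

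The flow preserves the mass $\int|u|^2$, the momentum $\Im\int\overline u\,\nabla u$ and the energy
$$
\Re\int_{\R^2}\partial_x\overline u\,\partial_yu+\frac{2}{p+2}\int_{\R^2}|u|^{p+2}.
$$
Since the quadratic part of the energy is indefinite, these laws control no derivative of $u$. The scaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x,\lambda y)$ leaves invariant both the equation and the norm of $\Hs(\R^2)$, where
$$
s=1-\frac2p .
$$
The Cauchy problem is locally well-posed in this space. We denote by $(T_-,T_+)$ the maximal interval of existence of a solution, and by $S(t)=e^{it\partial_x\partial_y}$ the linear flow. We say that $u$ \emph{scatters forward in time} if $T_+=\infty$ and, for some $u^+\in\Hs$,
$$
\lim_{t\to\infty}\norm{u(t)-S(t)u^+}_{\Hs}=0 .
$$

For the \emph{elliptic defocusing} equation $i\partial_tu+\Delta u=|u|^pu$, it is conjectured in \cite{KV} that a bound on the critical Sobolev norm implies scattering. For the focusing equation this is false, because of solitary waves. Our purpose is to decide which of the two behaviours \eqref{HNLS} follows. The first result says that it is the defocusing one, despite the focusing direction.

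\begin{theorem}\label{T:scatt}
Let $4\leq p\leq 6$. There exists $C=C(p)$ with the following property. Let $A\geq1$, and let $u$ be a solution of \eqref{HNLS} on an interval $I$ such that $\norm{u(t)}_{\Hs}\leq A$ for all $t\in I$. Then
\begin{equation}\label{bound}
\int_I\int_{\R^2}|u|^{2p}\,dx\,dy\,dt\leq
\begin{cases}
\exp\big(CA^{C}\big)&\text{if }4\leq p<6,\\
\exp\big(\exp(CA^{6})\big)&\text{if }p=6 .
\end{cases}
\end{equation}
In particular, a maximal solution that is bounded in $\Hs$ on $[0,T_+)$ scatters forward in time.
\end{theorem}

No symmetry is assumed, and the mass may be infinite. The range contains the quintic equation, which is $\dot H^{1/2}$-critical, and the septic equation. Theorem \ref{T:scatt} rules out every nonzero solution in $\Hs$ that is periodic in time up to phase and translation. For these powers, this extends to breathers the nonexistence of travelling waves proved in \cite{GS96}.

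For more regular and localized data, the boundedness assumption can be relaxed to a slow growth.

\begin{theorem}\label{T:rate}
Let $4\leq p\leq 6$. There exist $c,\gamma>0$, depending only on $p$, with the following property. Let $u$ be a maximal solution of \eqref{HNLS} with $u(0)\in H^2\cap L^1$, which does not scatter forward in time. Set
$$
\Lambda(t)=|\log(T_+-t)|\ \text{ if }T_+<\infty,\qquad \Lambda(t)=\log t\ \text{ if }T_+=\infty .
$$
Then, for all $t$ close enough to $T_+$,
$$
\sup_{0\leq t'\leq t}\norm{u(t')}_{\Hs}\geq
\begin{cases}
c\,\Lambda(t)^{\gamma}&\text{if }4\leq p<6,\\
c\,\big(\log\Lambda(t)\big)^{1/6}&\text{if }p=6 .
\end{cases}
$$
\end{theorem}

When $T_+<\infty$ and $p<6$, this is the type of rate obtained by Merle and Rapha\"el \cite{MR} for radial solutions of the focusing elliptic equation. Theorem \ref{T:rate} does not assert that nonscattering solutions exist.

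Both theorems come from a monotonicity formula in a \emph{null direction} of the operator $\partial_x\partial_y$. For a solution $u$, integrate in $y$ only, and let
$$
\rho=\int|u|^2dy,\qquad j=\Im\int\overline u\,\partial_yu\,dy,\qquad k=\int|\partial_yu|^2dy .
$$
These functions of $(t,x)$ satisfy
$$
\partial_t\rho+\partial_xj=0,\qquad \partial_tj+\partial_xk=0 .
$$
The nonlinearity has disappeared, and so has the third-order term that occurs in the elliptic case. The associated interaction functional has time derivative $2\int(\rho k-j^2)\,dx$. By Galilean invariance in $y$, this derivative controls the $L^4_xL^\infty_y$ norm of $u$. Applying the formula to the high frequencies of $u$, we obtain the following scale-invariant estimate.

\begin{proposition}\label{P:key}
Let $4\leq p\leq6$ and $A\geq1$, and define
\begin{equation}\label{defB}
B=2A\ \text{ if }p<6,\qquad B=\exp(A^6)\ \text{ if }p=6 .
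\end{equation}
Let $u\in C(I,H^2)$ be a solution of \eqref{HNLS} on a compact interval $I$, with $\norm{u(t)}_{\Hs}\leq A$ on $I$. Then, with $C=C(p)$,
\begin{equation}\label{key}
\int_I\int_{\R^2}|u|^{p+1}\,dx\,dy\,dt\leq B^C|I|^{1-\frac1p}.
\end{equation}
\end{proposition}

The left-hand side of \eqref{key} is the $L^1$ norm of the nonlinearity, and we use it three times. It compensates for the nonintegrable decay $|t|^{-1}$ of the linear flow in the plane. It limits the number of times that the solution can concentrate at a given scale. Finally, it shows that the mass brought to a given scale by such a concentration stays at that scale or a smaller one for a comparable time. Since a function with bounded $\Hs$ norm can occupy only a bounded number of scales, the two theorems follow.

The condition $p\geq4$ is used to bound the momentum by the critical norm, and the condition $p\leq 6$ to absorb the error due to the frequency truncation. We do not obtain the critical statement for $2<p<4$ or for $p>6$; see Remark \ref{R:H1} for a subcritical statement when $p>6$. We also do not treat the weaker assumption of a bound in the Lorentz-invariant space used in \cite{DMPS}.

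The study of non-elliptic Schr\"odinger equations goes back to Ghidaglia and Saut \cite{GS93}. They arise as envelope equations for gravity water waves and in optics with normal dispersion; see \cite{SW} and \cite[Section 4.2]{DLS} for surveys and open problems. The local and small data theories are the same as in the elliptic case. Linear profile decompositions were obtained in \cite{FV} and, for the quintic and cubic cases of \eqref{HNLS}, by Dodson, Marzuola, Pausader and Spirn \cite{DMPS}. An approach to global existence for more regular data is proposed in \cite{Totz}; it does not give scattering and is not used here. We know of no earlier result that deduces scattering for \eqref{HNLS} from a large bound on the critical norm, for any $p>2$.

For the elliptic defocusing equation, the first such result at a regularity that is not conserved is due to Kenig and Merle \cite{KM}. It was followed by many others, including \cite{KV}, \cite{Murphy} and recently \cite{LX}. The closest to ours is the theorem of Yu \cite{Yu} on the planar quintic equation. Its proof is by contradiction, uses long-time Strichartz estimates in atomic spaces, and gives no explicit bound. All these works rely on Morawetz inequalities with radial weights, whose positivity is lost for $\partial_x\partial_y$.

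Our proof borrows several known ideas. Interaction Morawetz inequalities were introduced in \cite{CKSTT04} and localized in frequency in \cite{CKSTT08}. Versions with a weight depending on one coordinate are due to Planchon and Vega \cite{PV}; see also \cite{CGT}. Interaction functionals for ultrahyperbolic flows were used in \cite{IPT}, for small data. In a null direction, the functional has the form of Bony's functional from one-dimensional kinetic theory \cite{Bony}. The subdivision into time intervals, the exceptional intervals and the counting of scales come from the work of Bourgain \cite{Bourgain} and Tao \cite{Tao} on the radial energy-critical equation. That method was used under a critical norm assumption in \cite{Bulut}.

The paper is organized as follows. Section \ref{S:prelim} contains the notation and the Cauchy theory. Section \ref{S:mono} establishes the monotonicity formula and Proposition \ref{P:key}. Theorems \ref{T:scatt} and \ref{T:rate} are proved in Section \ref{S:scatt}. Two elementary Sobolev inequalities are proved in the appendix.

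\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
We write $F(u)=|u|^pu$, $\norm{\cdot}_q=\norm{\cdot}_{L^q(\R^2)}$, and
$$
X(I)=L^{2p}(I\times\R^2).
$$
The letter $C$, and the constants implicit in $\lesssim$, depend only on $p$. When $A\geq1$ is given and $B$ is defined by \eqref{defB}, we write
$$
a\lB b\quad\text{for}\quad a\leq B^Cb .
$$
Since $B\geq2$ and $B\geq A$, this notation absorbs constants and powers of $A$.

Fix a radial $\chi\in C_0^\infty(\R^2)$ with $0\leq\chi\leq1$, $\chi(\xi)=1$ for $|\xi|\leq1$ and $\chi(\xi)=0$ for $|\xi|\geq2$. For $\kappa>0$, let $P_{\leq\kappa}$ be the Fourier multiplier with symbol $\chi(\xi/\kappa)$, and let $P_{>\kappa}=1-P_{\leq\kappa}$. We will use Bernstein's inequalities and the Sobolev embedding $\Hs\subset L^p$. Plancherel's theorem gives
\begin{equation}\label{scales}
\int_0^\infty\kappa^{2s}\norm{P_{>\kappa}f}_2^2\,\frac{d\kappa}{\kappa}\lesssim\norm{f}_{\Hs}^2 .
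\end{equation}

\subsection{Cauchy theory}
In this subsection, $p\geq4$ is arbitrary. The kernel of $S(t)$ has constant modulus $(2\pi|t|)^{-1}$, so that
\begin{equation}\label{disp}
\norm{S(t)f}_\infty\lesssim|t|^{-1}\norm{f}_1 .
\end{equation}
By \cite{KT}, the usual two-dimensional Strichartz estimates hold for $S(t)$. Combining them with the Sobolev embedding, we see that a solution of $i\partial_tv+\partial_x\partial_yv=G$ on $I\ni t_0$ satisfies
\begin{equation}\label{Str}
\norm{v}_{L^\infty(I,\Hs)}+\norm{v}_{X(I)}+\norm{|\nabla|^sv}_{L^4(I\times\R^2)}\lesssim\norm{v(t_0)}_{\Hs}+\norm{|\nabla|^sG}_{L^{4/3}(I\times\R^2)} .
\end{equation}
The fractional chain and product rules \cite{CWe} give, with all norms taken on $I\times\R^2$ and $m=\norm{u}_X+\norm{v}_X$,
\begin{align}
\norm{|\nabla|^sF(u)}_{L^{4/3}}&\lesssim\norm{u}_X^p\norm{|\nabla|^su}_{L^4},\label{chain}\\
\norm{|\nabla|^s(F(u)-F(v))}_{L^{4/3}}&\lesssim m^p\norm{|\nabla|^s(u-v)}_{L^4}\notag\\
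&\qquad+m^{p-1}\norm{u-v}_X\big(\norm{|\nabla|^su}_{L^4}+\norm{|\nabla|^sv}_{L^4}\big).\label{diff}
\end{align}

\begin{definition}
A \emph{solution} of \eqref{HNLS} on an interval $I$ is a function $u\in C(I,\Hs)$ such that $u\in X(K)$ and $|\nabla|^su\in L^4(K\times\R^2)$ for every compact $K\subset I$, and
$$
u(t)=S(t-t_0)u(t_0)-i\int_{t_0}^tS(t-t')F(u(t'))\,dt',\qquad t_0,t\in I .
$$
\end{definition}

The following is the standard critical Cauchy theory (see \cite{CW}, \cite{KV}). Its proof uses the linear flow only through the Strichartz estimates, and does not depend on the signature.

\begin{proposition}\label{P:cauchy}
For every $u_0\in\Hs$ there is a unique maximal solution $u$ with $u(0)=u_0$. Moreover:
\begin{enumerate}
\item[(i)] If $u\in X([0,T_+))$, then $u$ scatters forward in time.
\item[(ii)] Let $K\ni0$ be a compact subinterval of $(T_-,T_+)$. If $u_{0,n}\to u_0$ in $\Hs$, then the corresponding solutions are defined on $K$ for large $n$, and converge to $u$ in $C(K,\Hs)\cap X(K)$.
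\item[(iii)] If $u_0\in H^2$, then $u\in C((T_-,T_+),H^2)\cap C^1((T_-,T_+),L^2)$, and $\norm{u(t)}_2$ is constant.
\end{enumerate}
\end{proposition}

We will need a quantitative form of the small data argument.

\begin{lemma}\label{L:small}
There exists $c_0=c_0(p)\in(0,1)$ with the following property. Let $A\geq1$ and
\begin{equation}\label{defeta}
\eta=c_0/A .
\end{equation}
Let $u$ be a maximal solution and $I$ an interval, and assume $\norm{u(t_0)}_{\Hs}\leq A$ for some $t_0\in I$.
\begin{enumerate}
\item[(i)] If $\norm{S(t-t_0)u(t_0)}_{X(I)}\leq\eta$, then $u$ is defined on $I$ and $\norm{u}_{X(I)}\leq2\eta$.
\item[(ii)] If $I\subset(T_-,T_+)$ is compact and $\norm{u}_{X(I)}\leq2\eta$, then
$$
\Big\|\int_{I\cap(-\infty,t)}S(t-t')F(u(t'))\,dt'\Big\|_{X(\R)}\leq\frac\eta8 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\eta^{p-1}A\leq c_0$. For (i), by \eqref{Str}, \eqref{chain} and \eqref{diff}, the Duhamel map is a contraction on the set where $\norm{u}_{X(I)}\leq2\eta$ and $\norm{|\nabla|^su}_{L^4}\leq CA$, provided $c_0$ is small. For (ii), \eqref{Str} and \eqref{chain} give first $\norm{|\nabla|^su}_{L^4}\lesssim A$, and then $\norm{|\nabla|^sF(u)}_{L^{4/3}}\lesssim\eta^pA\leq c_0\eta$. We conclude by applying \eqref{Str} with $G=\mathbf 1_IF(u)$.
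\end{proof}

\section{Monotonicity in a null direction}\label{S:mono}

This section is devoted to the proof of Proposition \ref{P:key}.

\subsection{The interaction inequality}

\begin{lemma}\label{L:inter}
Let $I$ be a compact interval and $v\in C(I,H^2)\cap C^1(I,L^2)$. Let $G=i\partial_tv+\partial_x\partial_yv$, and define
$$
\mu(t,x)=2\Im\int\overline v\,G\,dy,\qquad \nu(t,x)=2\Re\int\overline G\,\partial_yv\,dy .
$$
Then $\frac{d}{dt}\norm{v}_2^2=\int\mu\,dx$, and
\begin{equation}\label{inter}
\int_I\norm{v}_{L^4_xL^\infty_y}^4dt\leq\sup_{I}\Big(\norm{v}_2^2\norm{v}_{\dot H^{1/2}}^2\Big)+\frac12\int_I\Big(\norm{\mu}_{L^1_x}\norm{v}^2_{\dot H^{1/2}}+\norm{\nu}_{L^1_x}\norm{v}_2^2\Big)dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\int|v|^2dy$, $j=\Im\int\overline v\,\partial_yv\,dy$ and $k=\int|\partial_yv|^2dy$. By the regularity of $v$, the functions $\rho$ and $j$ belong to $C^1(I,L^1(\R))$, while $j(t)$ and $k(t)$ belong to $W^{1,1}(\R)$. Integrating by parts in $y$, we have
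\begin{gather*}
\partial_xj=2\Im\int\overline v\,\partial_x\partial_yv\,dy,\qquad \partial_tj=2\Im\int\partial_t\overline v\,\partial_yv\,dy,\\
\partial_xk=2\Re\int\partial_x\partial_y\overline v\,\partial_yv\,dy .
\end{gather*}
Since $\partial_tv=i\partial_x\partial_yv-iG$, it follows that
\begin{equation}\label{laws}
\partial_t\rho+\partial_xj=\mu,\qquad\partial_tj+\partial_xk=\nu .
\end{equation}
Integrating the first identity in $x$ gives the derivative of $\norm{v}_2^2$. Next, let
$$
\mathcal I(t)=\iint\sgn(x-x')\,\rho(t,x')\,j(t,x)\,dx\,dx' .
$$
By \eqref{laws},
\begin{equation}\label{dI}
\mathcal I'=2\int(\rho k-j^2)\,dx+\iint\sgn(x-x')\big(\mu(x')j(x)+\rho(x')\nu(x)\big)\,dx\,dx' .
\end{equation}
Plancherel's theorem in $y$ gives $\norm{j}_{L^1_x}\leq\norm{|\partial_y|^{1/2}v}_2^2\leq\norm{v}_{\dot H^{1/2}}^2$. This bounds $|\mathcal I|$ by $\norm{v}_2^2\norm{v}_{\dot H^{1/2}}^2$, and the last term in \eqref{dI} by the integrand in the last term of \eqref{inter}.

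It remains to bound $\rho k-j^2$ from below. Fix $(t,x)$ such that $\rho>0$, and let $\theta=j/\rho$. Apply the inequality $\norm{f}_{L^\infty(\R)}^2\leq\norm{f}_{L^2(\R)}\norm{f'}_{L^2(\R)}$ to $f(y)=e^{-i\theta y}v(t,x,y)$. We get
$$
\sup_y|v|^4\leq\rho\,(k-2\theta j+\theta^2\rho)=\rho k-j^2 .
$$
The inequality $\sup_y|v|^4\leq\rho k-j^2$ also holds when $\rho=0$. Integrating \eqref{dI} over $I$ yields \eqref{inter}.
\end{proof}

\begin{remark}\label{R:H1}
If $v=u$ is an $H^2$ solution of \eqref{HNLS}, then $\mu=\nu=0$. For any $p\geq4$, Lemma \ref{L:inter} and Claim \ref{Cl:mixed} thus give
$$
\norm{u}_{X(I)}^{2p}\leq\sup_I\norm{u}_{L^\infty_xL^{2p-4}_y}^{2p-4}\int_I\norm{u}^4_{L^4_xL^\infty_y}dt\lesssim\sup_I\norm{u}_{H^1}^{2p}.
$$
Hence, for all these powers, such a solution scatters as soon as it is bounded in $H^1$.
\end{remark}

\subsection{Truncation to high frequencies}
In the rest of this section, $u$, $I$ and $A$ are as in Proposition \ref{P:key}. We let
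$$
Y(t)=\norm{u(t)}_{p+1}^{p+1}=\norm{F(u(t))}_1,
$$
which is a continuous function on $I$. For $\kappa>0$, we let
\begin{gather*}
Z_\kappa(t)=\norm{P_{>\kappa}u(t)}^4_{L^4_xL^\infty_y},\\
\alpha_\kappa(t)=\kappa^{-\frac2p}\norm{P_{\leq\kappa}u(t)}_\infty+\kappa^s\norm{P_{>\kappa}u(t)}_2+\kappa^{s-\frac12}\norm{P_{>\kappa}u(t)}_{\dot H^{1/2}} .
\end{gather*}
By Claim \ref{Cl:alpha}, $\alpha_\kappa(t)\lesssim A$.

\begin{lemma}\label{L:trunc}
For all $\kappa>0$,
\begin{gather}
\Big|\frac d{dt}\norm{P_{>\kappa}u}_2^2\Big|\lesssim A\kappa^{\frac2p}\,Y,\label{flux}\\
\int_IZ_\kappa\,dt\lesssim\kappa^{1-4s}A^4+\kappa^{\frac6p-1}\int_I\alpha_\kappa^3\,Y\,dt .\label{ZY}
\end{gather}
\end{lemma}

\begin{proof}
Write $F=F(u)$, $\ell=P_{\leq\kappa}u$ and $v=u-\ell$. We apply Lemma \ref{L:inter} to $v$, for which $G=F-P_{\leq\kappa}F$. The nonlinearity satisfies
$$
\Im(\overline uF)=0,\qquad\Re\int\overline F\,\partial_yu\,dy=\frac1{p+2}\int\partial_y|u|^{p+2}dy=0 .
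$$
Therefore, after an integration by parts in $y$ in the last term,
\begin{align*}
\mu&=-2\Im\int\Big(\overline\ell F+\overline v\,P_{\leq\kappa}F\Big)dy,\\
\nu&=-2\Re\int\Big(\overline F\,\partial_y\ell-v\,\partial_yP_{\leq\kappa}\overline F\Big)dy .
\end{align*}
By Bernstein's inequalities,
$$
\norm{\partial_y\ell}_\infty\lesssim\kappa\norm{\ell}_\infty,\qquad\norm{P_{\leq\kappa}F}_2+\kappa^{-1}\norm{\partial_yP_{\leq\kappa}F}_2\lesssim\kappa Y .
$$
Since $1-s=2/p$, we deduce
$$
\norm{\mu}_{L^1_x}+\kappa^{-1}\norm{\nu}_{L^1_x}\lesssim\big(\norm{\ell}_\infty+\kappa\norm{v}_2\big)Y\leq\kappa^{\frac2p}\alpha_\kappa Y .
$$
This proves \eqref{flux}. For \eqref{ZY}, insert this bound in \eqref{inter}, together with $\norm{v}_2^2\leq\kappa^{-2s}\alpha_\kappa^2$ and $\norm{v}^2_{\dot H^{1/2}}\leq\kappa^{1-2s}\alpha_\kappa^2$, and note that $\frac2p+1-2s=\frac6p-1$.
\end{proof}

The error term in \eqref{ZY} involves $Y$, which is not controlled by the critical norm. The next lemma bounds it by the main term.

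\begin{lemma}\label{L:YZ}
Let $a=\frac{2}{8-p}\in[\frac12,1]$ and $r=p+1-4a$. Then, for all $\kappa>0$,
\begin{equation}\label{YZ}
Y\lesssim\kappa^{\frac2p}A^{p+1}+A^rZ_\kappa^a .
\end{equation}
\end{lemma}

\begin{proof}
By the Bernstein and Sobolev inequalities, $\norm{P_{\leq\kappa}u}_{p+1}^{p+1}\lesssim\kappa^{2/p}A^{p+1}$. Let $v=P_{>\kappa}u$ and $q=r/(1-a)$, with $q=\infty$ if $p=6$. By H\"older's inequality,
$$
\norm{v}_{p+1}^{p+1}\leq\int\norm{v}_{L^\infty_y}^{4a}\norm{v}_{L^r_y}^r\,dx\leq Z_\kappa^a\norm{v}_{L^q_xL^r_y}^r .
$$
The exponent $r$ is a concave function of $p\in[4,6]$, equal to $3$ at both endpoints. Thus $3\leq r\leq q$. Moreover, $a(8-p)=2$ is equivalent to $\frac1q+\frac1r=\frac{2-a}r=\frac2p$. Claim \ref{Cl:mixed} then gives $\norm{v}_{L^q_xL^r_y}\lesssim\norm{v}_{\Hs}\leq A$.
\end{proof}

\subsection{Proof of Proposition \ref{P:key}}
The assumptions and the conclusion are invariant under scaling, so we can assume $|I|=1$. Let $\mathcal Y=\int_IY\,dt$, which is finite.

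Assume first $p<6$, so that $a<1$. We take $\kappa=1$. By \eqref{YZ}, H\"older's inequality in time and \eqref{ZY},
$$
\mathcal Y\lesssim A^{p+1}+A^r\big(A^4+A^3\mathcal Y\big)^a .
$$
Young's inequality gives $\mathcal Y\lesssim A^C$, which is \eqref{key}.

Assume now $p=6$, so that $s=\frac23$, $a=1$ and $r=3$. For $\kappa\leq1$, \eqref{YZ} and \eqref{ZY} give
$$
\mathcal Y\lesssim\kappa^{-\frac53}A^7+A^3\int_I\alpha_\kappa^3\,Y\,dt .
$$
We average this inequality over $\kappa\in\{2^{-1},\dots,2^{-L}\}$. Since $s>\frac12$, Claim \ref{Cl:alpha} shows that $\sum_\kappa\alpha_\kappa(t)^3\lesssim A^3$ for every $t$. Hence, for some absolute constant $C_1$,
$$
\mathcal Y\leq C_12^{\frac{5L}3}A^7+\frac{C_1A^6}{L}\,\mathcal Y .
$$
Choosing $L=\lceil2C_1A^6\rceil$, we obtain $\mathcal Y\leq\exp(CA^6)=B^C$. \qed

\section{Scattering}\label{S:scatt}

We now prove Theorems \ref{T:scatt} and \ref{T:rate}. We assume $4\leq p\leq6$ throughout.

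\subsection{Intervals of small spacetime norm}\label{sub:intervals}
In this subsection, $u$ is an $H^2$ solution on a compact interval $[t_-,t_+]$, on which $\norm{u(t)}_{\Hs}\leq A$ with $A\geq1$. The numbers $B$ and $\eta$ are given by \eqref{defB} and \eqref{defeta}, so that $\eta\gB1$. Proposition \ref{P:key} and \eqref{flux} apply on every subinterval of $[t_-,t_+]$. We consider the linear solutions
$$
u_\pm(t)=S(t-t_\pm)u(t_\pm)
$$
and, for $t_1\in[t_-,t_+]$, the linear solution
\begin{equation}\label{defw}
w_{t_1}(t)=S(t-t_1)u(t_1)-u_-(t)=-i\int_{t_-}^{t_1}S(t-t')F(u(t'))\,dt' .
\end{equation}

\begin{lemma}\label{L:far}
For all $t\in(t_1,\infty)$,
$$
\norm{w_{t_1}(t)}_p\lesssim A,\qquad\norm{w_{t_1}(t)}_\infty\lB(t-t_1)^{-\frac1p}.
$$
\end{lemma}

\begin{proof}
The first bound follows from $\norm{w_{t_1}(t)}_{\Hs}\leq2A$. For the second, let $\tau=t-t_1$. We split $[t_-,t_1]$ into the intervals on which $2^n\tau\leq t-t'<2^{n+1}\tau$, for $n\geq0$. By \eqref{disp} and \eqref{key},
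$$
\norm{w_{t_1}(t)}_\infty\lesssim\int_{t_-}^{t_1}\frac{Y(t')}{t-t'}\,dt'\lB\sum_{n\geq0}\frac{(2^n\tau)^{1-\frac1p}}{2^n\tau}\lesssim\tau^{-\frac1p}.\qedhere
$$
\end{proof}

The next lemma says that after a quiet interval $Q$, the solution can only become active at amplitudes of order at most $|Q|^{-1/p}$, unless the linear solution $u_-$ is responsible.

\begin{lemma}\label{L:two}
Let $Q=[t_1,t_2]$ and $Q'=[t_2,t_3]$ be subintervals of $[t_-,t_+]$ of positive length, such that
$$
\norm{u}_{X(Q)}\leq\eta,\qquad\norm{u}_{X(Q')}=\eta,\qquad\norm{u_-}_{X(Q')}\leq\eta/8 .
$$
Then
\begin{gather}
|Q|\lB|Q'|,\label{slow}\\
|Q|^{1-\frac1p}\lB\int_{Q'}Y\,dt .\label{cost}
\end{gather}
Furthermore, there exists $C_0=C_0(p)$ such that
\begin{equation}\label{bubble}
\kappa^2|Q'|\leq B^{-C_0}\quad\Longrightarrow\quad\max_{t\in Q'}\norm{P_{>\kappa}u(t)}_2^2\gB\frac{|Q|^{2-\frac2p}}{|Q'|}.
\end{equation}
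\end{lemma}

\begin{proof}
On $Q'$, write $u=w_{t_1}+e$, where
$$
e(t)=u_-(t)-i\int_{t_1}^tS(t-t')F(u(t'))\,dt' .
$$
By Lemma \ref{L:small} (ii) on $Q\cup Q'$, we have $\norm{e}_{X(Q')}\leq\eta/4$. By Lemma \ref{L:far}, we have $|w_{t_1}|\leq H$ on $Q'\times\R^2$, where $H=B^C|Q|^{-1/p}$. Let $\Omega$ be the subset of $Q'\times\R^2$ on which $|u|\leq2H$. Outside $\Omega$ we have $|u|\leq2|e|$. Hence
\begin{equation}\label{Omega}
\int_\Omega|u|^{2p}\geq\eta^{2p}-\Big(\frac\eta2\Big)^{2p}\geq\frac{\eta^{2p}}2 .
\end{equation}
We bound the left-hand side from above in three ways.

It is at most $(2H)^p\int_{Q'}\norm{u}_p^p\,dt\lesssim H^pA^p|Q'|$, which gives \eqref{slow}. It is also at most $(2H)^{p-1}\int_{Q'}Y\,dt$, which gives \eqref{cost}.

Finally, at each point, one of $|P_{\leq\kappa}u|$ and $|P_{>\kappa}u|$ is at least $|u|/2$. Thus, on $\Omega$,
$$
|u|^{2p}\lesssim|P_{\leq\kappa}u|^{2p}+H^{2p-2}|P_{>\kappa}u|^2 .
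$$
By Bernstein's inequality, $\norm{P_{\leq\kappa}u}_{2p}^{2p}\lesssim\kappa^2A^{2p}$. So \eqref{Omega} implies
$$
\eta^{2p}\lesssim\kappa^2|Q'|A^{2p}+H^{2p-2}|Q'|\max_{Q'}\norm{P_{>\kappa}u}_2^2 .
$$
If $\kappa^2|Q'|\leq B^{-C_0}$ with $C_0$ large, the first term on the right can be absorbed by the left-hand side, and \eqref{bubble} follows.
\end{proof}

\begin{proposition}\label{P:chain}
Let $I_n=[t_{n-1},t_n]$, $1\leq n\leq m$, be consecutive subintervals of $[t_-,t_+]$ such that, for all $n$,
$$
\norm{u}_{X(I_n)}=\eta,\qquad\norm{u_-}_{X(I_n)}\leq\eta/8 .
$$
Then $t_m-t_0\leq\exp(B^C)\,|I_m|$.
\end{proposition}

\begin{proof}
Let $\sigma_n=t_m-t_{n-1}$, so that $\sigma_1=t_m-t_0$ and $\sigma_m=|I_m|$. We can assume $\sigma_1>2\sigma_m$. Fix $\tau\in[2\sigma_m,\sigma_1]$. We will show that $u(t_m)$ carries a definite part of its critical norm near the frequency $\tau^{-1/2}$.

\emph{Step 1. A long interval.} Let $n$ be the largest index such that $\sigma_n\geq\tau$. Then $n<m$ and $\sigma_{n+1}<\tau$. By \eqref{slow}, $|I_n|\lB|I_{n+1}|<\tau$, and thus $\sigma_n\lB\tau$. Summing \eqref{cost} and using \eqref{key} on $[t_{n-1},t_m]$, we get
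$$
\sum_{l=n}^{m-1}|I_l|^{1-\frac1p}\lB\int_{t_{n-1}}^{t_m}Y\,dt\lB\tau^{1-\frac1p}.
$$
On the other hand, $\sum_{l=n}^{m-1}|I_l|=\sigma_n-\sigma_m\geq\tau/2$. It follows that
$$
\tau\lB\tau^{1-\frac1p}\max_{n\leq l\leq m-1}|I_l|^{\frac1p}.
$$
Hence $|I_l|\gB\tau$ for some $l$ with $n\leq l\leq m-1$. Note that $I_{l+1}\subset[t_m-\tau,t_m]$.

\emph{Step 2. Persistence of the mass up to time $t_m$.} We apply \eqref{bubble} with $Q=I_l$ and $Q'=I_{l+1}$. There is a constant $C_1=C_1(p)$ such that, whenever $\kappa^2\tau\leq B^{-C_1}$, one can find $t\in I_{l+1}$ with
$$
\norm{P_{>\kappa}u(t)}_2^2\geq B^{-C_1}\tau^{1-\frac2p}=B^{-C_1}\tau^s .
$$
By \eqref{flux} and \eqref{key} on $[t,t_m]$, there is a constant $C_2=C_2(p)$ such that
$$
\Big|\norm{P_{>\kappa}u(t_m)}_2^2-\norm{P_{>\kappa}u(t)}_2^2\Big|\leq B^{C_2}\kappa^{\frac2p}\tau^{1-\frac1p}=B^{C_2}(\kappa^2\tau)^{\frac1p}\tau^s .
$$
We take $\kappa=\delta\tau^{-1/2}$, where $\delta=B^{-C_3}$ and $C_3=C_3(p)$ is large compared with $C_1$ and $C_2$. Then $\norm{P_{>\kappa}u(t_m)}_2^2\geq\frac12B^{-C_1}\tau^s$, and therefore
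\begin{equation}\label{occupied}
\kappa^{2s}\norm{P_{>\kappa}u(t_m)}_2^2\gB1 .
\end{equation}

\emph{Step 3. Counting the scales.} The number $\delta$ does not depend on $\tau$. So \eqref{occupied} holds for all $\kappa$ between $\delta\sigma_1^{-1/2}$ and $\delta(2\sigma_m)^{-1/2}$. Integrating with respect to $d\kappa/\kappa$ and using \eqref{scales}, we obtain
$$
\log\frac{\sigma_1}{2\sigma_m}\lB A^2\lB1,
$$
which is the desired inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T:scatt}}
In terms of $B$, the bound \eqref{bound} reads
\begin{equation}\label{boundB}
\norm{u}_{X(I)}^{2p}\leq\exp(B^C).
\end{equation}
By monotone convergence, it suffices to prove it when $I=[t_-,t_+]$ is compact. By Proposition \ref{P:cauchy} (ii) and (iii), $u$ is a limit in $C(I,\Hs)\cap X(I)$ of $H^2$ solutions. Replacing $A$ by $2A$, which only changes $C$, we can thus assume that we are in the setting of Subsection \ref{sub:intervals}.

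Divide $I$ into $J$ consecutive intervals on which the $X$ norm of $u$ equals $\eta$, followed by one interval on which it is at most $\eta$. Call one of the first $J$ intervals \emph{exceptional} if the $X$ norm of $u_-$ or of $u_+$ on it exceeds $\eta/8$. By \eqref{Str}, $\norm{u_\pm}_{X(\R)}\lesssim A$. Hence the number $E$ of exceptional intervals satisfies
$$
E\lesssim(A/\eta)^{2p}\lB1 .
$$

Let $I_n=[t_{n-1},t_n]$, $1\leq n\leq m$, be consecutive intervals, none of which is exceptional. Applying Proposition \ref{P:chain} to $I_1,\dots,I_n$, we get
$$
t_n-t_0\leq\exp(B^C)|I_n| .
$$
The function $\overline u(-t)$ is also a solution, and this symmetry exchanges the roles of $u_-$ and $u_+$. Applying Proposition \ref{P:chain} to it and to the reflections of $I_m,\dots,I_n$, we get
$$
t_m-t_{n-1}\leq\exp(B^C)|I_n| .
$$
Thus $t_m-t_0\leq2\exp(B^C)|I_n|$ for every $n$. Summing over $n$ gives $m\leq2\exp(B^C)$.

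There are at most $E+1$ maximal families of consecutive nonexceptional intervals. Hence $J\leq E+2(E+1)\exp(B^C)$. Since $\norm{u}_{X(I)}^{2p}\leq(J+1)\eta^{2p}$, this proves \eqref{boundB}. The last assertion of the theorem follows from Proposition \ref{P:cauchy} (i). \qed

\subsection{Proof of Theorem \ref{T:rate}}
Let $u_0=u(0)$. We fix $t_*\in(0,T_+)$ and use Subsection \ref{sub:intervals} with
$$
[t_-,t_+]=[0,t_*],\qquad A=\max\Big(1,\sup_{0\leq t\leq t_*}\norm{u(t)}_{\Hs}\Big).
$$
In particular, $u_-(t)=S(t)u_0$. We will prove that, for $t_*\geq T_+/2$ if $T_+<\infty$, and for $t_*\geq2$ if $T_+=\infty$,
\begin{equation}\label{goal}
\Lambda(t_*)\leq B^C+C_u,
\end{equation}
where $C_u$ denotes constants that may depend on $u$ but not on $t_*$. Since $\Lambda(t_*)\to\infty$ as $t_*\to T_+$, this gives $B^C\geq\Lambda(t_*)/2$ for $t_*$ close to $T_+$. The theorem then follows from \eqref{defB}.

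The same continuation argument will be used in both cases. Let $Q=[t_1,t_2]\subset[0,t_*]$ satisfy $\norm{u}_{X(Q)}\leq\eta$, and let $K$ be an interval with smallest element $t_2$. By \eqref{defw},
$$
S(t-t_2)u(t_2)=u_-(t)+w_{t_1}(t)-i\int_QS(t-t')F(u(t'))\,dt' .
$$
Using both parts of Lemma \ref{L:small}, we deduce:
\begin{equation}\label{continue}
\begin{gathered}
\text{if }\norm{u_-}_{X(K)}\leq\eta/8\text{ and }\norm{w_{t_1}}_{X(K)}\leq\eta/8,\\
\text{then $u$ is defined on $K$ and belongs to $X(K)$.}
\end{gathered}
\end{equation}

\emph{Case 1: $T_+<\infty$.} Let $t_*\geq T_+/2$. By the Sobolev embedding, $\norm{u_-}_{X(K)}^{2p}\lesssim|K|\norm{u_0}_{H^1}^{2p}$ for every interval $K$. So we can choose $\tau_0=c_uA^{-2p}\leq T_+/2$, with $c_u>0$ independent of $t_*$, such that
$$
|K|\leq\tau_0\quad\Longrightarrow\quad\norm{u_-}_{X(K)}\leq\eta/8 .
$$
We first find an interval $Q=[t_1,t_*]$ such that
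\begin{equation}\label{Q}
\norm{u}_{X(Q)}\leq\eta,\qquad\exp(-B^C)\,\tau_0\leq|Q|\leq\tau_0 .
\end{equation}
If $\norm{u}_{X([t_*-\tau_0,t_*])}\leq\eta$, we take $Q=[t_*-\tau_0,t_*]$. Otherwise, starting from the right, we divide $[t_*-\tau_0,t_*]$ into consecutive intervals $I_0,I_1,\dots,I_m$, with $m\geq1$, $\norm{u}_{X(I_0)}\leq\eta$, and $\norm{u}_{X(I_n)}=\eta$ for $n\geq1$. We have $|I_0|\lB|I_1|$ by \eqref{slow}, and $|I_1|+\dots+|I_m|\leq\exp(B^C)|I_m|$ by Proposition \ref{P:chain}. Thus $Q=I_m$ satisfies \eqref{Q}.

Let $K=[t_*,t_*+\varepsilon|Q|]$, where $0<\varepsilon\leq1$. By Lemma \ref{L:far},
$$
\norm{w_{t_1}}_{X(K)}^{2p}\leq\int_K\norm{w_{t_1}}_\infty^p\norm{w_{t_1}}_p^p\,dt\lB\frac{|K|}{|Q|}=\varepsilon .
$$
Hence \eqref{continue} applies with $\varepsilon=B^{-C}$, if $C$ is large enough. We conclude that
$$
T_+-t_*\geq\varepsilon|Q|\geq c_u\exp(-B^C).
$$
Together with $T_+-t_*\leq T_+$, this proves \eqref{goal}.

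\emph{Case 2: $T_+=\infty$.} Let $t_*\geq2$. By \eqref{boundB}, $[t_*/2,t_*]$ is a union of at most $\exp(B^C)$ intervals on which the $X$ norm of $u$ is at most $\eta$. One of them, $Q=[t_1,t_2]$, satisfies
$$
|Q|\geq t_*\exp(-B^C).
$$
Let $K=[t_2,\infty)$. By conservation of mass, $\norm{w_{t_1}(t)}_2\leq2\norm{u_0}_2$. By Lemma \ref{L:far},
$$
\norm{w_{t_1}}_{X(K)}^{2p}\leq\int_K\norm{w_{t_1}}_\infty^{2p-2}\norm{w_{t_1}}_2^2\,dt\lB\norm{u_0}_2^2\int_{|Q|}^\infty\tau^{-2+\frac2p}\,d\tau\lesssim\norm{u_0}_2^2\,|Q|^{-s}.
$$
Similarly, by \eqref{disp} and since $t_2\geq\max(1,|Q|)$,
$$
\norm{u_-}_{X(K)}^{2p}\lesssim\norm{u_0}_1^{2p-2}\norm{u_0}_2^2\,t_2^{3-2p}\leq C_u|Q|^{-s}.
$$
By assumption, $u$ does not scatter. So $u\notin X(K)$ by Proposition \ref{P:cauchy} (i), and by \eqref{continue} one of these two norms exceeds $\eta/8$. This forces $|Q|^s\leq C_uB^C$. Comparing with the lower bound on $|Q|$, we obtain $\log t_*\leq B^C+C_u$, which is \eqref{goal}. \qed

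\appendix
\section{Sobolev inequalities}

\begin{claim}\label{Cl:mixed}
Let $2<r<\infty$, $r\leq q\leq\infty$ and $\sigma=1-\frac1q-\frac1r$. Then
$$
\norm{f}_{L^q_xL^r_y}\leq C(q,r)\norm{f}_{\dot H^\sigma(\R^2)} .
$$
\end{claim}

\begin{proof}
Let $g=|\partial_y|^{\frac12-\frac1r}f$. By the Sobolev embedding in $y$ and Minkowski's inequality,
$$
\norm{f}_{L^q_xL^r_y}\lesssim\norm{g}_{L^q_xL^2_y}.
$$
If $q<\infty$, Minkowski's inequality and the Sobolev embedding in $x$ give
$$
\norm{g}_{L^q_xL^2_y}\leq\norm{g}_{L^2_yL^q_x}\lesssim\big\||\partial_x|^{\frac12-\frac1q}g\big\|_2\leq\norm{f}_{\dot H^\sigma}.
$$
If $q=\infty$, then $\sigma>\frac12$ and $\int|\xi|^{-2\sigma}d\xi_1=C|\xi_2|^{1-2\sigma}$. By Plancherel's theorem in $y$ and the Cauchy--Schwarz inequality in $\xi_1$, for every $x$,
$$
\norm{g(x,\cdot)}_{L^2_y}^2\lesssim\int|\xi_2|^{2\sigma-1}\Big(\int|\hat f(\xi)|\,d\xi_1\Big)^2d\xi_2\lesssim\norm{f}_{\dot H^\sigma}^2 .\qedhere
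$$
\end{proof}

\begin{claim}\label{Cl:alpha}
Let $p\geq4$, $f\in\Hs$, and
$$
\alpha_\kappa=\kappa^{-\frac2p}\norm{P_{\leq\kappa}f}_\infty+\kappa^s\norm{P_{>\kappa}f}_2+\kappa^{s-\frac12}\norm{P_{>\kappa}f}_{\dot H^{1/2}} .
$$
Then $\alpha_\kappa\lesssim\norm{f}_{\Hs}$ for all $\kappa>0$. If $p>4$, then also $\sum_{\kappa\in2^{\mathbb Z}}\alpha_\kappa^2\lesssim\norm{f}_{\Hs}^2$.
\end{claim}

\begin{proof}
For $N\in2^{\mathbb Z}$, let $c_N$ be the $L^2$ norm of $|\xi|^s\hat f$ on $\{N\leq|\xi|<2N\}$, so that $\sum_Nc_N^2\lesssim\norm{f}_{\Hs}^2$. Since $1-s=\frac2p$ and $s\geq\frac12$, the Cauchy--Schwarz inequality and Plancherel's theorem give
$$
\alpha_\kappa\lesssim\sum_{N\leq2\kappa}\Big(\frac N\kappa\Big)^{\frac2p}c_N+\bigg(\sum_{N\geq\kappa/2}\Big(\frac\kappa N\Big)^{2s-1}c_N^2\bigg)^{\frac12}.
$$
This proves the first bound. If $p>4$, then $2s-1>0$, and the second bound follows from Young's convolution inequality on $\mathbb Z$.
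\end{proof}

\end{document}
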